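# A symmetry spectrum for the exact counting of overlapping coherent structures

Claude

*Autonomous unpublished manuscript*

**Abstract** We introduce a spectrum whose peaks are exactly the coherent clusters in a mixture of spiral, target and plane waves. For each candidate symmetry, it measures the smallest output of a differential filter that is required to pass all waves with that symmetry. We prove that every cluster gives one peak, that there are no other peaks, and that the height of a peak is the space-time volume of its cluster. Wave profiles and cluster boundaries are unknown, and waves about different centers may be superposed. With noise of size $\varepsilon$, distinct centers and clusters that are large enough compared with any irregular region, the count remains exact and the symmetries are located with error $O(\varepsilon)$. This order is optimal.

## I. Introduction

Spiral, target and plane waves often coexist in cortical tissue [1, 2]. Their complexity has been measured with empirical orthogonal functions [3] and with the sizes of space-time clusters [4]. Zhang, Takagaki, Huang, Schiff and Wu [5] defined a coherent cluster as a possibly disconnected region with one spatiotemporal symmetry. Since cluster boundaries are hard to find, they estimated the number of clusters by counting peaks in the spectrum of a generalized phase (GP). Their evidence was numerical, and the agreement was approximate. Later tools classify waves through phase velocity fields or detected wave fronts [6, 7], again without a guarantee on the count.

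Exact results are available in motion analysis, in two situations. When each point belongs to only one motion, generalized principal component analysis finds the number of motions as the degree of a vanishing polynomial [8]. When superposed layers translate uniformly, the product of their transport operators annihilates the movie [9, 10]. Neither argument covers superposed spirals. Their sum obeys no single motion constraint, and rotations about different centers do not commute. More general superpositions have been treated by sparse separation [11] and by the shifted proper orthogonal decomposition [12, 13]. For the latter, Reiss [12] identifies non-uniqueness and the unknown number of moving frames as difficulties.

In this paper, we count the clusters exactly, with or without superposition and without first locating their boundaries. We also show that the decomposition into waves is unique on any observation window. To our knowledge, these are the first such guarantees for superposed, non-commuting motions with unknown profiles. The constrained minimization we use is due to Capon and Frost [14, 15]. Annihilating filters go back to Prony (see [16]), and common multiples of differential operators are classical [17]. The new ingredient is a filter that removes any finite set of wave symmetries and passes another one with a gain that does not depend on them.

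## II. Symmetry Spectrum Analysis

We first note that no choice of threshold makes the GP count exact. The GP of [5] is $\psi(t)=\ln[\Phi(\Theta,t)/\Phi(\Theta+\pi/2,t)]$, where $\Phi(\theta,t)$ is the spatial Fourier energy in direction $\theta$. On a periodic window, any number of sinusoidal plane waves with distinct directions gives a $\Phi$ that is constant in time. Conversely, take the single rotating pattern with spatial Fourier transform

$$h(r)\exp\Big[\tfrac12\sum_{j=1}^{M}\cos\big((4j-2)(\theta-\omega t)\big)\Big],$$

where $h$ is a real bump function supported in $r>0$. Then $\psi=2\sum_{j=1}^M\cos((4j-2)(\Theta-\omega t))$, so one cluster gives $M$ equal peaks. We therefore work with the symmetries directly.

A *centered wave* with symmetry $u=(c_x,c_y,\alpha)\in\mathbf R^3$ is a smooth real function $g$ with

$$\big[(x-c_x)\partial_y-(y-c_y)\partial_x+\alpha\partial_t\big]g=0. \tag{1}$$

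For $\alpha\neq0$ it is a spiral of any shape, rotating about $c$ with angular velocity $1/\alpha$. For $\alpha=0$ it is a target. A *plane wave* with symmetry $u=(s_x,s_y)\ne0$ is locally a smooth function of $t-s_xx-s_yy$. These are continuous versions of the symmetries in [5], except that a target is labeled by its center and not by its speed.

Let $B$ be a bounded open space-time window, and let the recorded field $f$ be smooth on an open subset of full volume. We assume that

$$f=\sum_{j=1}^{K}\mathbf 1_{\Omega_j}f_j\qquad\text{on }B\setminus\Omega_0 . \tag{2}$$

The clusters $\Omega_1,\dots,\Omega_K\subset B\setminus\Omega_0$ are arbitrary measurable sets of positive volume, and they may overlap. Each $f_j$ is a wave on an open set containing $\Omega_j$, and the symmetries $u_j$ are distinct. On the measurable set $\Omega_0$ the field is arbitrary. Disjoint clusters, as in [5], are a special case.

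Put

$$w=\partial_x+i\partial_y,\qquad \bar w=\partial_x-i\partial_y,\qquad J=-i(x\partial_y-y\partial_x).$$

We make two assumptions.

**(H1)** For every $M$ and $j$, $(w\partial_t)^Mf_j\neq0$ almost everywhere on $\Omega_j$.

**(H2)** Two centered clusters that overlap in positive volume have different centers.

For an analytic wave on a connected open set, (H1) fails only if some time derivative of the wave is locally a polynomial in $x$ and $y$. Indeed, a real function annihilated by $w^M$ is also annihilated by $\bar w^M$. Thus sinusoidal Archimedean spirals, targets and plane waves all satisfy (H1).

Some assumption of this kind is necessary. Write $z=x+iy$, take distinct complex centers $c_1,c_2,c_3$, and put $a_1=c_2-c_3$, and cyclically for $a_2,a_3$. The three rotating waves $\mathrm{Re}[a_j(z-c_j)e^{-i\omega t}]$ then sum to zero.

A *filter* of order at most $n$ is a complex linear combination of products of at most $n$ of the operators $w,\bar w,\partial_t,J$. Let $U_n$ be the space of these filters. Given an upper bound $\bar K\ge K$, set

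$$N=\tfrac12\bar K(\bar K+3),\qquad n=2\bar K(\bar K+2),\qquad G=(w\partial_t)^N. \tag{3}$$

We say that $D\in U_n$ *passes* $u$ if the equations defining a wave with symmetry $u$ reduce $D$ to $G$. Then $Dg=Gg$ for every such wave $g$. This is an explicit linear constraint on the coefficients of $D$ (see **Appendix A**). The two forms of the *symmetry spectrum* are

$$P(u)=\min_{D\text{ passes }u}\int_B|Df|^2\rho,\qquad 
V(u)=\inf_{D\text{ passes }u}\big|\{p\in B:Df(p)\ne0\}\big|. \tag{4}$$

Here $|\cdot|$ denotes volume when applied to sets, and $\rho>0$ is any weight that makes the integrals finite. Evaluating $P$ is a linearly constrained least-squares problem, whose Gram matrix is computed once from the data.

If $u$ is absent from the data, a filter should be able to pass $u$ and still erase the whole movie. If $u$ is present, its wave should survive. To see the difficulty, take waves $g_0,g_1$ about different centers. Write their equations (1) as $X_0g_0=0$ and $X_1g_1=0$, normalized as in Appendix A. For a constant $\beta\ne0$ determined by the centers,

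$$X_0X_1(g_0+g_1)=(\beta w+\bar\beta\bar w)g_0,$$

so the product rule of [9] fails. One more factor, however, gives

$$\frac1{2\beta}(X_0+1)X_0X_1(g_0+g_1)=wg_0 .$$

The wave $g_0$ is isolated with a gain that no longer involves the other wave. **Appendix B** extends this to any number of waves and proves the following result.

Let $\Omega(u)=\Omega_j$ if $u=u_j$, and let $\Omega(u)$ be empty otherwise. Call a set $\Omega_*\subset\Omega_0$ *irregular* if $Df\ne0$ almost everywhere on it for every nonzero $D\in U_n$. The empty set always qualifies.

**Theorem 1.** *Assume (2), (H1) and (H2). For every symmetry $u$ and every irregular set $\Omega_*$,*

$$|\Omega_*|+|\Omega(u)|\ \le\ V(u)\ \le\ |\Omega_0|+|\Omega(u)|. \tag{5}$$

*If $|\Omega_0|=0$, then $P(u)>0$ exactly when $u\in\{u_1,\dots,u_K\}$.*

In particular, if $\Omega_0$ is empty or irregular, then $V$ is a flat floor with exactly $K$ peaks. Each peak rises above the floor by the volume of its cluster. Irregular waves raise the floor but create no peaks. The lower bound in (5) holds even when $\bar K<K$, so too small a filter order never loses a cluster.

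The same filters recover the boundaries and give uniqueness, without (H2).

**Theorem 2.** *Assume (2) and (H1). For each $j$ there is $D_j\in U_n$ with $D_jf=\mathbf 1_{\Omega_j}Gf_j$ almost everywhere outside $\Omega_0$. Moreover, any two representations (2) of the same field that satisfy (H1) and have $\Omega_0$ empty have the same number of clusters, the same symmetries, and the same clusters up to null sets.*

## III. Quantifying Noisy Wave Patterns

Suppose that we observe $f+\zeta$, with $\zeta$ smooth on an open set of full volume. Let $\|D\|$ be the Euclidean norm of the coefficients of $D$ in the monomial basis of Appendix A. Let $\|\zeta\|_n^2$ be the sum of $\int_B|D\zeta|^2$ over the basis monomials of $U_n$. We assume only that $\|\zeta\|_n\le\varepsilon$.

For tolerances $\eta,v>0$, we limit the size of the filter and define

$$V_\varepsilon(u)=\inf\Big\{\big|\{p\in B:|D(f+\zeta)(p)|>\eta\}\big| \;:\; D\text{ passes }u,\ \|D\|\le\eta\sqrt v/\varepsilon\Big\}. \tag{6}$$

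The infimum of an empty set is $+\infty$. We search over a compact set $\mathcal K$ of symmetries that contains all $u_j$. Let $\operatorname{dist}(u)$ be the distance from $u$ to the nearest $u_j$ of the same kind, centered or plane, truncated at 1.

**Theorem 3.** *Assume (2) and (H1), and suppose that all centered clusters have different centers. Let $\tau$ and $v>0$ satisfy*

$$|\Omega_0|+v<\tau<|\Omega_*|+\min_{j\ge1}|\Omega_j|-2v$$

*for some irregular set $\Omega_*$. There are constants $A,\eta_0>0$, independent of $\varepsilon$ and $\zeta$, such that for $0<\eta\le\eta_0$ and $r=A\varepsilon/(\eta\sqrt v)<1$,*

$$\{u_1,\dots,u_K\}\subset\{u\in\mathcal K:V_\varepsilon(u)>\tau\}\subset\{u:\operatorname{dist}(u)<r\}. \tag{7}$$

The proof is in **Appendix C**. To count the clusters, link two points of the middle set in (7) when they are of the same kind and lie within $\sqrt\varepsilon$ of each other. For all sufficiently small $\varepsilon$ there are exactly $K$ linked groups, each within $O(\varepsilon)$ of one true symmetry.

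The order $\varepsilon$ cannot be improved. Suppose $f_1$ is a spiral that is analytic and satisfies (H1) on a neighborhood of the closure of $\Omega_1$. Displacing it by a small distance $\varepsilon$ changes $f$ by $O(\varepsilon)$ in the norm $\|\cdot\|_n$. Displacing it on only half of $\Omega_1$ also changes $f$ by $O(\varepsilon)$, and gives $K+1$ clusters. Hence no method can locate or resolve symmetries on a smaller scale for all perturbations of this size.

White noise is handled by first convolving with a smooth, compactly supported kernel that is isotropic in space. This commutes with every filter, so it preserves the symmetries away from a layer around the cluster boundaries. That layer becomes part of $\Omega_0$ and need not be located. White noise of amplitude $\varepsilon_0$ then gives $\mathbb E\|\zeta\|_n^2=O(\varepsilon_0^2)$. If the smoothed field satisfies the hypotheses of Theorem 3, Markov's inequality gives (7) with any prescribed confidence, for $\varepsilon$ a constant multiple of $\varepsilon_0$.

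## Discussion and Conclusion

The number of GP peaks in [5] approximates the number of coherent clusters. The number of peaks in the symmetry spectrum equals it. The peak heights also give the cluster volumes, which are needed for an entropy of the kind introduced in [4]. Since the window is arbitrary, a sliding window gives a count that varies in time, and $\bar K$ need only bound the number of clusters meeting that window. Beyond the exact results of [8–10], the method allows superposed waves whose motions do not commute.

The results are theoretical, and we have not tested them on simulated or recorded data. The order in (3) is high and is not claimed to be minimal. The constants in Theorem 3 may be unfavorable, and the minimizations defining $V$ and $V_\varepsilon$ are not convex. Concentric targets count as one cluster. Meandering spirals and drifting non-planar textures must be assigned to $\Omega_0$, although [8–10] do cover the latter.

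**Appendix A – Symmetry Operators and Filters**

Let $S=\mathbf C[w,\bar w,\partial_t]$ and $U=\bigcup_nU_n$. The *spin* of $w^a\bar w^b\partial_t^c$ is $a-b$. Since $[J,w]=w$, $[J,\bar w]=-\bar w$ and $[J,\partial_t]=0$, the derivation $\delta q=[J,q]$ of $S$ multiplies each monomial by its spin.

Every $D\in U_n$ can therefore be written as $\sum_aq_aJ^a$ with $q_a\in S$ and $\deg q_a\le n-a$. This form is unique, because the principal symbols of the four generators are algebraically independent. It defines the monomial basis. We call the largest $a$ with $q_a\ne0$ the $J$-degree of $D$.

For a centered symmetry, put $\beta=-(c_x-ic_y)/2$. Multiplying (1) by $-i$ gives $X_ug=0$, where

$$X_u=J-\lambda_u,\qquad \lambda_u=\beta w-\bar\beta\bar w+i\alpha\partial_t .$$

Set $I_u=UX_u$.

For a plane symmetry, put $\sigma=s_x+is_y\neq0$, $Y_u=w+\sigma\partial_t$ and $\bar Y_u=\bar w+\bar\sigma\partial_t$. Both operators annihilate the wave. Set $I_u=UY_u+U\bar Y_u$.

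A filter $D$ *passes* $u$ if $D-G\in I_u$, and it *removes* $u$ if $D\in I_u$. We write $e_u$ for the class of $1$ in $U/I_u$. Any identity satisfied by $e_u$ holds for every wave with symmetry $u$.

*Centered waves.* Define $b_a(\lambda)=(\delta+\lambda)^a1\in S$. It has degree at most $a$, and its part of degree $a$ is $\lambda^a$. From $Jq=qJ+\delta q$ we obtain

$$J^ae_u=b_a(\lambda_u)e_u,\qquad X_u(qe_u)=(\delta q)e_u\quad(q\in S). \tag{A1}$$

The module $U/I_u$ is $S$ with $J$ acting as $\delta+\lambda_u$. So $\sum q_aJ^a$ passes $u$ exactly when $\sum q_ab_a(\lambda_u)=G$.

If $\deg q\le m$, the spins in $q$ lie in $[-m,m]$. Let $\pi_h$ be the polynomial of degree $2m$ that equals 1 at $h$ and 0 at the other integers of this interval. By (A1),

$$\pi_h(X_u)\,qe_u=(\text{spin-}h\text{ part of }q)\,e_u. \tag{A2}$$

*Plane waves.* To test whether $D$ passes $u$, move the powers of $J$ to the left and substitute $w=-\sigma\partial_t$ and $\bar w=-\bar\sigma\partial_t$. The result must be $(-\sigma)^N\partial_t^{2N}$.

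The operator $Y_u$ commutes with $S$, and $Y_uJ=JY_u-w$. Hence $Y_uJ^b=J^bY_u-b\,wJ^{b-1}$ plus terms of $J$-degree at most $b-2$. Induction gives, for $q\in S$,

$$Y_u^a\,qJ^be_u=0\quad(b<a),\qquad Y_u^a\,qJ^ae_u=a!\,(-w)^aq\,e_u. \tag{A3}$$

For both kinds of symmetry, $G$ passes $u$ and the zero filter does not.

**Appendix B – Isolating Filters and the Exact Count**

We abbreviate $e_{u_j}$ to $e_j$, and likewise for $X$, $Y$ and $\lambda$.

**Lemma 1.** *Given at most $\bar K$ distinct symmetries and a further symmetry $u_0$, some $D\in U_n$ removes all the given symmetries and passes $u_0$.*

*Proof.* Suppose that $k$ of the given symmetries are centered, numbered $1,\dots,k$, and that $k'$ are plane. Put $N_0=\bar K(\bar K+1)/2$ and $G_0=(w\partial_t)^{N_0}$.

*Case 1: $u_0$ is centered.* Let $d=k(k+1)/2$, and form the Wronskian

$$W=\det\big[b_a(\lambda_j)\big]_{a,j=0}^{k}\in S .$$

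Let $C_a$ be the cofactor in row $a$ and column $0$, and put $H=\sum_aC_aJ^a$. Since $\deg C_a\le d-a$, we have $H\in U_d$. By (A1), $He_0=We_0$. Also $He_j=0$ for $1\le j\le k$, because the corresponding determinant has a repeated column.

Let $Q$ be the product of $Y_j^{k+1}$ over the given plane symmetries. By (A3), $QH$ removes these as well. Thus $QH$ removes all the given symmetries, and $QHe_0=QWe_0$. Both the order of $QH$ and the degree of $QW$ are at most

$$m=d+k'(k+1)\le\tfrac12(k+1)(2\bar K-k)\le N_0 .$$

We now find the part of $W$ of highest spin. Write $\lambda_j=\lambda_j^\circ+\mu_j$ with $\mu_j=i\alpha_j\partial_t$. Since $\delta\mu_j=0$,

$$b_a(\lambda^\circ+\mu)=\sum_h\binom ah\mu^h\,b_{a-h}(\lambda^\circ).$$

Group the columns of $W$ by center. Within a group the $\mu_j$ are distinct, and we replace the columns by their divided differences in $\mu$ of orders $r=0,1,\dots$. This extracts a nonzero constant times $\partial_t^{\nu}$, where $\nu$ is the number of concentric pairs. The number $\nu$ is also the sum of $r$ over all columns.

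In row $a$ of a column of order $r$, the new entry has spin at most $a-r$. Its part of that spin is $\binom ar(\beta w)^{a-r}$. The new determinant therefore has spin at most $d-\nu$, and its part of that spin is

$$\det\Big[\tbinom ar\beta^{a-r}\Big]\,w^{d-\nu}.$$

This confluent Vandermonde determinant is nonzero, because different groups have different $\beta$.

The highest-spin part of $Q$ is $w^{k'(k+1)}$. So the highest-spin part of $QW$ is the single monomial $\kappa\,\partial_t^{\nu}w^{m-\nu}$, with $\kappa\neq0$. By (A2),

$$D'=\kappa^{-1}\partial_t^{N_0-\nu}w^{N_0-m+\nu}\,\pi_{m-\nu}(X_0)\,QH \tag{B1}$$

satisfies $D'e_0=G_0e_0$. It removes the given symmetries and has order at most $2N_0+2m\le4N_0$. Take $D=(w\partial_t)^{\bar K}D'$, and note that $N=N_0+\bar K$ and $n=4N_0+2\bar K$.

*Case 2: $u_0$ is plane.* For $1\le j\le k$, let $D_j'$ be the filter (B1) that acts as $G_0$ on $e_j$ and removes $u_0$ and all other given symmetries. There are at most $\bar K$ symmetries to remove, so Case 1 applies.

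Then $G_0-\sum_jD_j'$ removes all the given centered symmetries. It acts as $G_0$ on $e_0$ and on the given plane waves. For plane $u_h$ we have $Y_he_0=(\sigma_h-\sigma_0)\partial_te_0$. Therefore

$$D=(w\partial_t)^{\bar K-k'}\prod_{h\text{ plane}}\frac{wY_h}{\sigma_h-\sigma_0}\;\Big(G_0-\sum_{j=1}^kD_j'\Big) \tag{B2}$$

passes $u_0$, removes all the given symmetries, and lies in $U_n$. ∎

The next lemma shows that the filtered outputs of other waves cannot cancel a wave that is passed.

**Lemma 2.** *Let $u_0,u_1,\dots,u_r$ be distinct symmetries, with none of $u_1,\dots,u_r$ concentric with $u_0$. For any $n$ and $N$ there are $E\in U$ and $M$ such that $EU_ne_j=0$ for $j\ge1$ and $EGe_0=(w\partial_t)^Me_0$.*

*Proof.* By (A1) and (A3), the space $U_me_j$ is annihilated by $\prod_{|h|\le m}(X_j-h)$ if $u_j$ is centered, and by $Y_j^{m+1}$ if it is plane. Apply these operators for $j=1,\dots,r$ in turn, each time taking $m$ to be $n$ plus the order already used. Their product $E'$ annihilates every $U_ne_j$ with $j\ge1$. Each of its factors has the form $X_j-h$ or $Y_j$.

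Suppose $u_0$ is centered. The factor $X_j-h$ sends $qe_0$ to $(\delta q+(\lambda_0-\lambda_j-h)q)e_0$. It thus multiplies the highest-spin part of $q$ by $(\beta_0-\beta_j)w\ne0$. The factor $Y_j$ multiplies that part by $w$. Hence $E'Ge_0=qe_0$, where the highest-spin part of $q$ is $\kappa\,\partial_t^Nw^M$, with $\kappa\ne0$ and $M\ge N$. Take $E=\kappa^{-1}\partial_t^{M-N}\pi_M(X_0)E'$.

Suppose $u_0$ is plane. Let $a$ be the $J$-degree of $E'$. The coefficient of $J^a$ in $E'G$ is $G$ times a product of operators $Y_j$. On $e_0$, each of $w$ and $Y_j$ acts as a nonzero multiple of $\partial_t$. So (A3) gives $Y_0^aE'Ge_0=\kappa\,\partial_t^Me_0$, with $\kappa\ne0$. Take $E=\kappa^{-1}w^MY_0^aE'$. ∎

*Proof of Theorems 1 and 2.* We use the following fact. If a smooth function vanishes on a measurable set, then all its derivatives vanish almost everywhere on that set. Indeed, the zeros at which the gradient is nonzero lie on countably many surfaces, and we can iterate.

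Partition $B\setminus\Omega_0$ into finitely many cells according to which clusters contain a point. Applying the fact on each cell gives

$$Df=\sum_j\mathbf 1_{\Omega_j}Df_j\qquad\text{a.e. outside }\Omega_0. \tag{B3}$$

For any $u$, Lemma 1 gives a filter that passes $u$ and removes every $u_j\ne u$. By (B3), its output vanishes almost everywhere outside $\Omega_0\cup\Omega(u)$. This proves the upper bound in (5). When $|\Omega_0|=0$, it also shows that $P(u)=0$ for $u\notin\{u_j\}$. For $u=u_j$, this filter is the $D_j$ of Theorem 2.

Now let $D$ be any filter that passes $u_j$. We claim that

$$Df\ne0\quad\text{a.e. on }\Omega_j. \tag{B4}$$

Otherwise, $Df$ vanishes on a subset $Z$ of positive volume in one cell contained in $\Omega_j$. Let $\mathcal I$ index the other clusters containing that cell. By (B3), the smooth function

$$g=Gf_j+\sum_{h\in\mathcal I}Df_h$$

vanishes almost everywhere on $Z$. By (H2), Lemma 2 applies, and $Eg=(w\partial_t)^Mf_j$. The fact above shows that $Eg=0$ almost everywhere on $Z$, contrary to (H1). This proves (B4).

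A filter that passes any symmetry is nonzero, so its output is also nonzero almost everywhere on $\Omega_*$. Together with (B4), this gives the lower bound in (5). The minimum defining $P(u_j)$ is the squared distance from zero to a finite-dimensional affine subspace of $L^2(\rho)$. It is attained, so (B4) makes it positive.

Finally, consider two representations, with $K$ and $K'$ clusters, and take $\bar K=K+K'$. For a symmetry $u$ occurring in either, choose a filter that passes $u$ and removes all the others in both. By (B3) and (H1), the set $\{Df\ne0\}$ agrees up to a null set with the cluster of $u$ in each representation, an absent cluster being empty. Since clusters have positive volume, the two representations have the same symmetries and clusters. ∎

**Appendix C – Stability under Noise**

**Lemma 3.** *Suppose that the centered $u_j$ have different centers. There is a constant $A$ such that, for $u\in\mathcal K\setminus\{u_j\}$, some $D\in U_n$ passes $u$, removes all $u_j$, and satisfies $\|D\|\le A/\operatorname{dist}(u)$.*

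*Proof.* Let $u=u_0$ be centered, and use the notation of Lemma 1. If $m=0$, take $D=G$. Otherwise, since $\deg QW\le m$, the parts of $QW$ of spins $m$ and $m-1$ have the forms

$$a_0w^m\qquad\text{and}\qquad(a_1\partial_t+a_2)w^{m-1}.$$

Setting $\bar w=\partial_t=0$ turns $b_a(\lambda_j)$ into a monic polynomial of degree $a$ in $\beta_jw$, whose coefficients do not depend on $j$. Row operations then reduce $W$ to a Vandermonde determinant. Hence

$$a_0=\prod_{0\le h<j\le k}(\beta_j-\beta_h),\qquad a_2=0 .$$

The number $a_1$ is the coefficient of $\partial_tw^{m-1}$ in $Q\prod_{h<j}(\lambda_j-\lambda_h)$, which is the part of $QW$ of degree $m$.

For $1\le j\le k$, write $a_0=(\beta_j-\beta_0)\gamma_j$. The factor $\gamma_j$ is nonzero when $\beta_0$ is near $\beta_j$, and

$$a_1=i(\alpha_j-\alpha_0)\gamma_j+O(|\beta_j-\beta_0|).$$

So $(a_0,a_1)$ vanishes only at the centered $u_j$. Near each of them, its length is at least a constant times $|u-u_j|$. By compactness, $|(a_0,a_1)|\ge\text{const}\cdot\operatorname{dist}(u)$ for all centered $u\in\mathcal K$. Take

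$$D=\partial_t^{N-1}w^{N-m}\,\frac{\bar a_0\,\partial_t\,\pi_m(X_0)+\bar a_1\,w\,\pi_{m-1}(X_0)}{|a_0|^2+|a_1|^2}\,QH .$$

By (A2) this filter passes $u$. It removes all $u_j$ and has order at most $2N+2m\le n$. The coefficients of $\pi_h(X_0)QH$ are polynomials in $u$, so the required bound follows.

For plane $u$, use (B2). The constant $\kappa$ in each $D_j'$ does not depend on $u$, so the coefficients of $D_j'$ are polynomials in $u$. The product $\prod_h|\sigma_h-\sigma_0|^{-1}$ is at most a constant divided by $\operatorname{dist}(u)$. ∎

**Lemma 4.** *Let $\mathcal A$ be a finite-dimensional affine space of measurable functions on a set $\Gamma$ of finite positive volume. Suppose that each $g\in\mathcal A$ is nonzero almost everywhere. Then $\sup_{g\in\mathcal A}|\{|g|\le\eta\}|\to0$ as $\eta\to0$.*

*Proof.* Write $g=g_0+\sum_{h=1}^ra_hg_h$. Draw $p_1,\dots,p_{r+1}$ independently and uniformly from $\Gamma$. Let $T_k$ be the matrix with rows $(g_0,\dots,g_r)(p_j)$ for $j\le k$.

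If the kernel of $T_k$ contains a vector $(1,a)$, the corresponding function is almost surely nonzero at $p_{k+1}$. The next row then raises the rank. If the kernel of $T_{r+1}$ contained such a vector, the rank would have risen at every step, to $r+1$, which is impossible. Hence

$$\xi=\min_a|T_{r+1}(1,a)|>0\quad\text{almost surely}.$$

For every $g\in\mathcal A$, the event that $|g(p_j)|\le\eta$ for all $j$ implies $\xi\le\eta\sqrt{r+1}$. Therefore

$$\big(|\{|g|\le\eta\}|/|\Gamma|\big)^{r+1}\le\Pr\big(\xi\le\eta\sqrt{r+1}\big).$$

The right side does not depend on $g$ and tends to zero. ∎

*Proof of Theorem 3.* For a filter allowed in (6), the Cauchy–Schwarz and Chebyshev inequalities give

$$|\{|D\zeta|>\eta\}|\le\|D\|^2\varepsilon^2/\eta^2\le v. \tag{C1}$$

If $\operatorname{dist}(u)\ge r$, the filter of Lemma 3 has norm at most $A/r=\eta\sqrt v/\varepsilon$, so it is allowed. It annihilates $f$ almost everywhere outside $\Omega_0$. By (C1), $V_\varepsilon(u)\le|\Omega_0|+v<\tau$.

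For $u=u_j$, apply Lemma 4 to $\Gamma=\Omega_j\cup\Omega_*$ and $\mathcal A=\{Df:D\text{ passes }u_j\}$. Its hypothesis holds by (B4) and the irregularity of $\Omega_*$. So there is $\eta_0>0$, common to the finitely many $j$, such that for $\eta\le\eta_0$ every such $D$ satisfies

$$|\{|Df|>2\eta\}|\ge|\Omega_j|+|\Omega_*|-v .$$

Combining this with (C1) gives $V_\varepsilon(u_j)\ge|\Omega_j|+|\Omega_*|-2v>\tau$. ∎

## References

[1] X. Huang et al., J. Neurosci. **24**, 9897 (2004).

[2] L. Muller, F. Chavane, J. Reynolds and T. J. Sejnowski, Nat. Rev. Neurosci. **19**, 255 (2018).

[3] S. J. Schiff, X. Huang and J.-Y. Wu, Phys. Rev. Lett. **98**, 178102 (2007).

[4] P. Jung, J. Wang, R. Wackerbauer and K. Showalter, Phys. Rev. E **61**, 2095 (2000).

[5] C. Zhang, K. Takagaki, X. Huang, S. J. Schiff and J.-Y. Wu, *A geometric method for spatiotemporal coherent structure analysis*, arXiv:1212.5843.

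[6] R. G. Townsend and P. Gong, PLoS Comput. Biol. **14**, e1006643 (2018).

[7] R. Gutzen et al., arXiv:2211.08527.

[8] R. Vidal, Y. Ma and S. Sastry, IEEE Trans. Pattern Anal. Mach. Intell. **27**, 1945 (2005).

[9] M. Shizawa and K. Mase, *Simultaneous multiple optical flow estimation*, Proc. Int. Conf. on Pattern Recognition (1990).

[10] C. Mota, I. Stuke, T. Aach and E. Barth, *Divide-and-conquer strategies for estimating multiple transparent motions*, Proc. 1st Int. Workshop on Complex Motion (2004).

[11] K. Gai, Z. Shi and C. Zhang, *Blind separation of superimposed images with unknown motions*, Proc. CVPR (2009).

[12] J. Reiss, *Optimization-based modal decomposition for systems with multiple transports*, arXiv:2002.11789.

[13] P. Krah, A. Marmin, B. Zorawski, J. Reiss and K. Schneider, arXiv:2403.04313.

[14] J. Capon, Proc. IEEE **57**, 1408 (1969).

[15] O. L. Frost, Proc. IEEE **60**, 926 (1972).

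[16] K. Stampfer and G. Plonka, *The generalized operator based Prony method*, arXiv:1901.08778.

[17] O. Ore, Ann. of Math. **34**, 480 (1933).
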